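# The critical dimensionality of the Hopfield model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the Binary Intrinsic Dimension (BID) of the Hopfield model grows linearly with the number of neurons $N$ in the paramagnetic phase and sublinearly at the spin-glass transition. We determine both scalings rigorously, for binary patterns at every load $\alpha>0$, using the closed form of the BID in terms of overlap moments. At $T_g=1+\sqrt\alpha$ the dimension is of order $N^{5/6}$. Divided by $(1+\alpha^{-1/2})^{1/3}N^{5/6}$, it converges in law to an explicit functional of the Airy$_1$ point process. Above $T_g$ it is asymptotic to $N\sqrt{1-\alpha/(T-1)^2}$, down to a window of width $N^{-1/3}$. The main step is a universality theorem: throughout this window, the rescaled overlaps of the Hopfield and Sherrington–Kirkpatrick models have asymptotically the same joint law.

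## I. Introduction

Correlations confine the configurations of an interacting system to a small part of its state space. The Binary Intrinsic Dimension [1] measures this confinement through the distribution of Hamming distances. Erazo, Acevedo and Ingrosso [2] applied it to the Hopfield model. They found numerically that it is extensive in the paramagnetic and retrieval phases and subextensive in the spin-glass phase, most strongly so at the transition temperature $T_g$. They also expressed it through the mean and variance of the overlap. The exact exponents and amplitudes were left undetermined.

Finding them requires control of the overlap at finite size. The phase diagram goes back to Amit, Gutfreund and Sompolinsky [3], and fixed temperatures above $T_g$ were studied in [4, 5]. The limiting free energy was recently obtained for binary [6] and Gaussian [7] patterns. These results do not resolve the scale of the overlap at $T_g$.

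More is known for the Sherrington–Kirkpatrick (SK) model. The critical scale $N^{-1/3}$ was predicted from a cubic replica action [8] and conjectured by Talagrand [9, §11.7]. Du and Huang proved it [10] and identified the limit law [11]. Pei [12] transferred that law to other independent couplings, and Cheng, Liu, Shao and Xu [13] treated the free energy in the critical window. Du, Gong, Huang and Li [14] obtained critical free-energy fluctuations of perceptron models by comparison with a spherical Hopfield model with Gaussian patterns, whose overlap they also estimate. The Hebbian couplings of binary patterns are neither independent nor rotationally invariant. To our knowledge, their critical overlap law has not been determined.

In this work we determine that law and deduce the scaling of the dimension. We add patterns one at a time until the network becomes an SK model, raising the temperature so as to remain critical. A cavity identity shows that this only rescales the overlaps.

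Section II defines the dimension and the model, Section III states the results, and Section IV discusses their scope. The proofs are in Appendices A and B.

## II. Methodology

### A. Binary Intrinsic Dimension

Two configurations in $\{-1,1\}^N$ have overlap $x_{12}=s^1\cdot s^2/N$ and Hamming distance $r=N(1-x_{12})/2$. The BID is the parameter $\theta_0$ obtained by fitting

$$P(r)\propto 2^{-d(r)}\binom{d(r)}{r},\qquad d(r)=\theta_0+\theta_1r,$$

to the distribution of $r$. In the Gaussian form of this ansatz derived in [2],

$$\theta_0=\sqrt N\,\frac{(1-\mathrm{mean}[x])^{3/2}}{\mathrm{Std}[x]} .$$

We study this expression for the full equilibrium distribution of distances, at fixed patterns. Spin-flip symmetry makes the mean vanish, so the expression becomes the random variable

$$D_N=\sqrt{N/\langle x_{12}^2\rangle}.\tag{1}$$

Here $\langle\cdot\rangle$ averages over independent replicas $s^1,s^2,\dots$ from the Gibbs measure.

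### B. Hopfield Network

Let $\xi^1,\dots,\xi^p$ be independent uniform elements of $\{-1,1\}^N$. At temperature $T=1/\beta$ the Gibbs weight is

$$\exp\Big(\frac\beta2\sum_{\mu=1}^p u_\mu(s)^2\Big),\qquad u_\mu(s)=\frac{\xi^\mu\cdot s}{\sqrt N}.$$

The load $\alpha=p/N$ stays in a compact subset of $(0,\infty)$, and $\mathbb E$ averages over the disorder. For $T>1$ put

$$T_g=1+\sqrt\alpha,\qquad \delta=1-\frac{\alpha}{(T-1)^2},\qquad \Lambda=\big[N(1+\alpha^{-1/2})\big]^{1/3}.$$

The parameter $\delta$ has the sign of $T-T_g$.

The SK model has weight $\exp\big(\beta_{\rm SK}N^{-1/2}\sum_{i<j}g_{ij}s_is_j\big)$, with independent standard Gaussians $g_{ij}$. Its critical limit is described as follows [11]. Let $\chi_1<\chi_2<\cdots$ be the reflected Airy$_1$ point process. Put $c_k=(\chi_k-\chi_0)^{-1}$, where $\chi_0<\chi_1$ is the unique solution of

$$\lim_{k\to\infty}\Big[\sum_{j\le k}c_j-\frac2\pi\Big(\frac{3\pi k}2\Big)^{1/3}\Big]=0 .$$

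Let $g,g'$ be independent standard Gaussian sequences, each conditioned on $\sum_kc_k(g_k^2-1)=0$. Let $\mathfrak P$ be the law of $\sum_kc_kg_kg'_k$ given $\chi$, and let $V$ be its second moment.

**Theorem (Du–Huang [11, Theorem 1.1 and Corollary 1.2]).** *At $\beta_{\rm SK}=1$, the Gibbs law of $N^{1/3}x_{12}$ converges in distribution, as a random measure, to $\mathfrak P$. Moreover $V>0$ almost surely, and $N^{2/3}\mathbb E\langle x_{12}^2\rangle_{\rm SK}\to\mathbb EV<\infty$.*

## III. Results

### A. The critical window

We say that a function $f$ of finitely many variables $(Q_{ab})_{a<b\le n}$ has *degree* $d$ if it is $C^2$ and, together with its first two derivatives, is bounded by $C(1+\max|Q_{ab}|)^d$.

**Theorem 1.** *Fix $\eta\in\mathbb R$. Choose $T>1$ so that $\delta=\eta\Lambda^2/N$, and let $\beta_{\rm SK}^2=1-\eta N^{-1/3}$. If $f$ has degree $d\in\{0,2\}$, then*

$$\Big|\mathbb E\langle f(\Lambda x)\rangle-\mathbb E\langle f(N^{1/3}x)\rangle_{\rm SK}\Big|\le CN^{-1/31}\Big(1+\mathbb E\langle|N^{1/3}x_{12}|^d\rangle_{\rm SK}\Big).$$

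The theorem covers any number of replicas and both sides of the transition. The load enters the limit only through the scale $\Lambda$.

### B. BID and distribution of overlaps at $T_g$

**Theorem 2.** *At $T=T_g$, the Gibbs law of $\Lambda x_{12}$ converges in distribution to $\mathfrak P$, and $\Lambda^2\mathbb E\langle x_{12}^2\rangle\to\mathbb EV$. Furthermore,*

$$\frac{D_N}{(1+\alpha^{-1/2})^{1/3}\,N^{5/6}}\ \xrightarrow{\ \text{law}\ }\ V^{-1/2}.$$

### C. Size scaling exponents

**Theorem 3.**

*(a) In the setting of Theorem 1 with $\eta\ge0$, every limit point of $\Lambda^2\mathbb E\langle x_{12}^2\rangle$ lies in the interval*

$$\Big[\frac1{\eta+12^{1/3}},\ \min\Big\{\frac1\eta,\Big(\frac{27}4\Big)^{1/3}\Big\}\Big].$$

*(b) If $T>T_g$ stays bounded and $N\delta^3\to\infty$, then the Gibbs law of $\sqrt{N\delta}\,x_{12}$ converges in probability to the standard Gaussian, and*

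$$\frac{D_N}{N\sqrt{1-\alpha/(T-1)^2}}\to1\quad\text{in probability}.$$

The variance in (b) is the familiar one at fixed temperature [3, 5]. The point of (b) is that it persists down to the critical window.

Part (a) does not use [10, 11]. Combined with Theorem 1, it gives a different proof that the critical SK overlap has mean square of order $N^{-2/3}$. It also gives explicit bounds on the Du–Huang constant: $0.43<\mathbb EV<1.89$.

In the notation of [2], $\mathrm{BID}/N\sim N^{-\gamma_{\rm BID/N}}$ and $\mathrm{Std}[x]\sim N^{-\gamma_{\rm Std}}$. For the statistic (1), the exponents are $(0,\tfrac12)$ at every fixed $T>T_g$ and $(\tfrac16,\tfrac13)$ at $T_g$. The values measured in [2] at $T_g$, for $\alpha=0.04$, are $0.14\pm0.03$ and $0.37\pm0.03$.

## IV. Conclusions

**Main contributions.** We have identified the critical overlap law of the Hopfield model with binary patterns and matched its whole critical window to that of the SK model. This gives the exponent $5/6$, the dependence on the load and the limit law of the critical dimension. It also gives the exact dimension per neuron above the window.

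**Limitations.** The results concern the closed form (1) at equilibrium. The simulations of [2] fit only the smallest distances of a finite Markov chain, and we do not analyse that procedure. We make no claim at fixed $T<T_g$. For $\eta<0$ we prove the comparison with the SK model, but do not identify the common limit.

**Future directions.** At fixed $T<T_g$, the statistic (1) is of order $\sqrt N$ whenever the overlap is macroscopic. The natural next question is therefore the width of a single peak of the histogram.

## Appendix A: Hopfield Model

### A.1 Averages

Write $\nu=\mathbb E\langle\cdot\rangle$. Let $A$ be the overlap matrix with its diagonal set to zero, so that $x=I+A$.

*Replica sums.* Let $F(l_1,\dots,l_k)$ depend on the replicas $1,\dots,n$ and on those labelled $l_1,\dots,l_k$. By exchangeability, $\nu(\sum_{l_1,\dots,l_k\le m}F)$ is a polynomial in $m\ge n$. We denote its value at $m=0$ by $\nu(\sum'F)$. This is a finite linear combination of ordinary averages. For example, $\sum'_lF(l)$ stands for $\sum_{l\le n}F(l)-nF(n+1)$.

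Primed sums can be iterated and exchanged, and $\sum'_l1=0$. Products and traces of replica-indexed matrices always use primed sums. If the Gibbs weight $e^{\mathcal L(s)}$ depends on a parameter, then

$$\partial\langle G\rangle=\Big\langle\partial G+G{\sum_l}'\partial\mathcal L(s^l)\Big\rangle.\tag{A1}$$

*Error terms.* An event is *overwhelming* if its complement has probability $O(N^{-D})$ for every $D$. For deterministic $Y$, we write $X\prec Y$ if $|X|\le N^\varepsilon Y$ is overwhelming for each $\varepsilon>0$, under the joint law of disorder and replicas.

All variables below have polynomially bounded moments. Hence $X\prec Y$ implies $\nu(|GX|)\le N^\varepsilon Y\nu(|G|)+O(N^{-D})$, and we omit such negligible last terms. Throughout,

$$\rho=N^{-4/15},\qquad\text{so that}\qquad \rho^2\ll N^{-1/2}\ll\rho .$$

*Admissible models.* We allow Gaussian patterns, and Gibbs weights $\exp(\frac12\sum_\mu w_\mu u_\mu^2)$. A model is *admissible* if it has $p$ patterns with $w_\mu=\beta$, at most one extra pattern with $0\le w_\mu\le\beta$, and

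$$\alpha_0N\le p\le 2N^7,\qquad \tau:=\beta\big(1+\sqrt{p/N}\big)\in[\tau_0,\,1+C_0N^{-1/3}].$$

Constants may depend on $\alpha_0,\tau_0,C_0>0$. In particular, $\beta\le1-c$.

The Boltzmann factor of a pattern is at least 1. So for $\varphi\ge0$ we have $\langle\varphi(u_\mu)\rangle\le\langle\varphi(u_\mu)e^{\beta u_\mu^2/2}\rangle_{-\mu}$, where the last average omits pattern $\mu$. If the entries of $\xi^\mu$ are independent and satisfy $\mathbb Ee^{t\xi}\le e^{t^2/2}$, it follows that

$$\nu(|u_\mu|>L)\le Ce^{-cL^2}.\tag{A2}$$

### A.2 Localization of the overlap

**Proposition 4.** *In an admissible model with Gaussian patterns, $x_{12}\prec\rho$. The same holds for any mixture of Gaussian and binary patterns, if $p\le CN$ and there is no extra pattern.*

The proof uses a second moment conditional on the spectrum, as in [15, 10], and Talagrand's convexity argument for lower deviations of the free energy [9]. In Steps 1–4 the patterns are Gaussian, there is no extra pattern, and $0<\varepsilon<1/300$.

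**Step 1: the spectrum.** Put

$$y=\sqrt{p/N},\qquad W=\frac1N\sum_\mu\xi^\mu(\xi^\mu)^{\mathsf T},\qquad K=\frac{(1+y)^2-W}{1+y}.$$

The Gibbs weight is proportional to $e^{-\tau s^{\mathsf T}Ks/2}$. Let $k_{\min}$ be the least eigenvalue of $K$. Let $\zeta_N(t)$, $t>0$, be the inverse of the decreasing function $m_N(z)=N^{-1}\operatorname{tr}(z+K)^{-1}$, $z>-k_{\min}$. Its Marchenko–Pastur counterpart is

$$\zeta(t)=\frac1t+\frac{y^2}{1+y-t}-1-y=\frac{(1+y)(1-t)^2}{t(1+y-t)}\qquad(0<t\le1),$$

and we set $\zeta=0$ for $t\ge1$. For fixed $t_0>0$, we have $\zeta\asymp(1-t)^2$ and $-\zeta'\asymp1-t$ on $[t_0,1]$, uniformly in $y$.

With overwhelming probability, $\|K\|\le5$ by the Gaussian singular value bounds [16], and

$$|k_{\min}|\le N^{-2/3+\varepsilon},\qquad |m_N(z)-\zeta^{-1}(z)|\le N^{\varepsilon/2-1/2}z^{-1/4}\quad\text{for all }z\in[N^{-2/3+\varepsilon},C].$$

These two estimates are Theorems 2.10 and 2.5 of [17], with Remarks 2.6–2.7 there. They hold for $p$ up to any fixed power of $N$. Fix a spectrum with these properties.

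For $t_0\le t\le1-N^{-1/3+\varepsilon}$, monotonicity places $\zeta_N(t)$ between the two values $\zeta\big(t\pm N^{\varepsilon-1/2}(1-t)^{-1/2}\big)$. For larger $t$, it lies between $-k_{\min}$ and $\zeta_N(1-N^{-1/3+\varepsilon})$. Hence

$$|\zeta_N(t)-\zeta(t)|\le CN^{2\varepsilon}\big(N^{-1/2}(1-t)_+^{1/2}+N^{-2/3}\big),\qquad t\ge t_0.\tag{A3}$$

**Step 2: spherical integrals.** Let $J(t)=\int e^{-Nt\,\mathbf e^{\mathsf T}K\mathbf e/2}\,d\mathbf e$, with the uniform probability on the unit sphere. With $z=\zeta_N(t)$, define

$$\Phi_N(t)=tz-N^{-1}\log\det(z+K)-\log t-1,\qquad \Phi_N(0)=0 .$$

We claim that

$$cN^{-1/2}e^{N\Phi_N(t)/2}\le J(t)\le e^{N\Phi_N(t)/2}.\tag{A4}$$

The upper bound follows from the inequality $e^{-X}\le1/(eX)$, applied to $X=t\,\mathbf e^{\mathsf T}(z+K)\mathbf e$, and from the identity

$$\int\big(\mathbf e^{\mathsf T}(z+K)\mathbf e\big)^{-N/2}d\mathbf e=\det(z+K)^{-1/2}.$$

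For the lower bound, let $\mathbf g$ be centred Gaussian with covariance $(z+K)^{-1}$, and let $\pi$ be the density of $|\mathbf g|^2/N$. Polar coordinates and Stirling's formula give

$$J(t)\asymp N^{-1/2}\,t\pi(t)\,e^{N\Phi_N(t)/2}.$$

The variable $|\mathbf g|^2/N$ is a positive combination of independent $\chi^2_1$ variables. It has mean $t$, standard deviation at most $\sqrt2\,t$, and kurtosis at most 15. The Paley–Zygmund and Chebyshev inequalities therefore give it mass at least $c$ in each of $[t-Ct,t]$ and $[t,t+Ct]$.

This variable is self-decomposable, hence unimodal [18]. So $\pi\le\pi(t)$ on one of the two intervals. Thus $t\pi(t)\ge c$, which proves (A4).

**Step 3: a cubic gain.** We have $\Phi_N'=\zeta_N-1/t$. Since $1/t$ is the harmonic mean of the eigenvalues of $z+K$, it follows that $|\Phi_N'|\le5$.

Define $\Phi$ by $\Phi'=\zeta-1/t$ and $\Phi(0)=0$. Then $|\Phi'|\le2$ and $\Phi''\le\min(1,t^{-2})$. For $q\in[0,1]$ write

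$$\Delta_q\Phi=\Phi(\tau+\tau q)+\Phi(\tau-\tau q)-2\Phi(\tau).$$

Integrating the bound on $\Phi''$ twice gives

$$\Delta_q\Phi\le\frac{\tau^2q^2}2+q-\log(1+q)\le q^2-\frac{(1-\tau^2)q^2}2-\frac{q^3}{12}.$$

By (A3), $|\Delta_q\Phi_N-\Delta_q\Phi|$ is at most

$$CqN^{2\varepsilon}\Big(N^{-1/2}\big((1-\tau)_++q\big)^{1/2}+N^{-2/3}\Big)+Ct_0\mathbf 1\{\tau(1-q)<t_0\}.$$

Take $t_0\le\tau_0/2$ small. The indicator then forces $q\ge1/2$, and the last term is at most $q^3/100$. Apply Young's inequality to the other terms, and also to $(\tau^2-1)_+q^2\le CN^{-1/3}q^2$. This yields

$$\Delta_q\Phi_N\le q^2-q^3/24+N^{5\varepsilon-1}.\tag{A5}$$

**Step 4: the second moment.** Given the spectrum, the eigenvector matrix $O$ may be taken Haar distributed on $SO(N)$. The partition function $Z=2^{-N}\sum_se^{-\tau s^{\mathsf T}Ks/2}$ satisfies $\mathbb E_OZ=J(\tau)$.

If $|x_{12}|=q$, the quadratic forms of the two replicas add up to

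$$N\big[(1+q)\,\mathbf e_1^{\mathsf T}K\mathbf e_1+(1-q)\,\mathbf e_2^{\mathsf T}K\mathbf e_2\big],$$

where, in the eigenbasis, $(\mathbf e_1,\mathbf e_2)$ is a uniform orthonormal pair. Given $\mathbf e_1$, a uniform unit vector can be written as $\sqrt{1-\vartheta^2}\,\mathbf e_2+\vartheta\mathbf e_1$, with $\vartheta$ independent, symmetric and of variance $1/N$. Jensen's inequality in $\vartheta$ gives

$$\mathbb E\big[e^{-Nt\,\mathbf e_2^{\mathsf T}K\mathbf e_2/2}\mid\mathbf e_1\big]\le e^{5t}J(t).$$

The fraction of pairs of configurations with $|x_{12}|=q$ is at most $2e^{-Nq^2/2}$. So (A4) and (A5) imply

$$\mathbb E_O\big[Z^2\langle\mathbf 1\{|x_{12}|=q\}\rangle\big]\le J(\tau)^2\exp\big(N^{6\varepsilon}-Nq^3/48\big).\tag{A6}$$

Summing over $q$ and using the Paley–Zygmund inequality, we get $Z\ge J(\tau)/2$ with probability at least $\frac14e^{-2N^{6\varepsilon}}$.

Let $q_0=N^{-1/3+3\varepsilon}$. By (A6) and Markov's inequality, $Z^2\langle\mathbf 1\{|x_{12}|>q_0\}\rangle\le J(\tau)^2/(4N)$ outside a set of probability $e^{-cN^{9\varepsilon}}$. Therefore

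$$\mathcal E=\{O:\ Z\ge J(\tau)/2,\ \langle x_{12}^2\rangle\le2q_0^2\}$$

has measure at least $e^{-3N^{6\varepsilon}}$.

On $SO(N)$, a function that is 1-Lipschitz in the Hilbert–Schmidt norm deviates from its median by $t$ with probability at most $Ce^{-cNt^2}$ [19]. Hence, with overwhelming probability, $O$ is within $N^{-1/2+4\varepsilon}$ of some $O'\in\mathcal E$.

The function $\log Z$ is convex in $K$. Its gradient $-\frac\tau2\langle ss^{\mathsf T}\rangle$ has Hilbert–Schmidt norm $\frac\tau2N\langle x_{12}^2\rangle^{1/2}$. The tangent plane at the matrix corresponding to $O'$ gives

$$\log Z\ge\log J(\tau)-CNq_0N^{-1/2+4\varepsilon}=\log J(\tau)-CN^{1/6+7\varepsilon}.$$

Now $N\rho^3=N^{1/5}\gg N^{1/6+7\varepsilon}$. Applying Markov's inequality to (A6) once more, we find that with overwhelming probability

$$\langle\mathbf 1_B\rangle\le e^{-cN^{1/5}},\qquad B=\{|x_{12}|>\rho\}.\tag{A7}$$

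**Step 5: an extra pattern.** Let $L=\log N$. For an extra pattern $\mu$,

$$\langle\mathbf 1_B\rangle\le e^{\beta L^2}\langle\mathbf 1_B\rangle_{-\mu}+2\langle\mathbf 1\{|u_\mu|>L\}\rangle .$$

Both terms are negligible, by (A7) and (A2).

**Step 6: binary patterns.** We use a multiplicative version of the Lindeberg exchange [20]. Replace $\beta u^2/2$ in the Gibbs weight by a smooth function $U(u)$ such that

- $0\le U\le\beta u^2/2$, with equality on the right for $|u|\le L$;
- $|U^{(k)}|\le CL$ for $1\le k\le4$.

By (A2), for every mixture of patterns, $\langle\mathbf 1\{\max_\mu|u_\mu|>L\}\rangle\le N^{-D}$ with overwhelming probability. On this event,

$$\langle\mathbf 1_B\rangle-2N^{-D}\le\langle\mathbf 1_B\rangle_U\le4\langle\mathbf 1_B\rangle .$$

Set

$$X=\log\langle\mathbf 1_B\rangle_U,\qquad \psi=\big[1+e^{-(X+N^{1/6})/L^4}\big]^{-1}.$$

For $k\le4$, the $k$-th derivative of $X$ in one entry $\xi_i^\mu$ is $O(L^kN^{-k/2})$. The first four derivatives of $\psi$ in $X$ are $O(L^{-4}\psi)$. In that entry we therefore have $|\partial^4\psi|\le CN^{-2}\psi$ and $|\partial\log\psi|\le1$.

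Signs and Gaussians share their first three moments. By Taylor's formula, exchanging one entry multiplies $\mathbb E\psi$ by $1+O(N^{-2})$, and there are $O(N^2)$ entries.

For Gaussian patterns $\mathbb E\psi$ is negligible, by (A7). Hence it is negligible for every mixture. So $X\le-N^{1/6}$ with overwhelming probability, and $\nu(B)$ is negligible. ∎

### A.3 One pattern

In A.3–A.5 all patterns are Gaussian. In A.3 and A.4 the model is admissible. Put

$$\omega_\mu=\frac{w_\mu}{1-w_\mu},\qquad\kappa_j=\sum_\mu\omega_\mu^j,\qquad\delta=1-\frac{\kappa_2}N .$$

This agrees with the earlier definition of $\delta$, and $\kappa_j\le CN$ for $j\ge2$.

Fix a pattern, drop its index and write $u^a=u(s^a)$. Let $G$ depend only on the spins, and let $X$ be a polynomial in the variables $u^l$. Gaussian integration by parts and (A1) give

$$(1-w)\,\nu(Gu^aX)=\nu\Big(G\Big[\frac{\partial X}{\partial u^a}+{\sum_l}'A_{al}\Big(\frac{\partial X}{\partial u^l}+wu^lX\Big)\Big]\Big).\tag{A8}$$

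Take $X=u^b$ and iterate, using $1+\omega=(1-w)^{-1}$. For each $k\ge1$,

$$\nu(Gu^au^b)=(1+\omega)I_{ab}\,\nu(G)+(1+\omega)^2\sum_{j=1}^k\omega^{j-1}\nu\big(G(A^j)_{ab}\big)+\omega^k\mathcal R .\tag{A9}$$

Each term of $\mathcal R$ contains $k+1$ entries of $A$ and at most two factors $u$. Thus $|\mathcal R|\le N^\varepsilon\rho^{k+1}\nu(|G|)$. Even without Proposition 4, we have $|\mathcal R|\le C\sup|G|$.

**Lemma 5.** *Let $S_{ab}=N^{-1}\sum_\mu w_\mu^2u_\mu^au_\mu^b$. Then*

$$\nu(GS_{12})=N^{-1}\nu\big(G(\kappa_2A+\kappa_3A^2)_{12}\big)+O\big(N^\varepsilon\rho^3\nu(|G|)\big).\tag{A10}$$

*Moreover, for a deterministic $\bar S=O(1)$,*

$$S_{ab}-\bar SI_{ab}-(\kappa_2/N)A_{ab}\prec N^{-1/2}.\tag{A11}$$

*Proof.* Summing (A9) with $k=2$ over the patterns gives (A10), because $w(1+\omega)=\omega$.

In (A11) the extra pattern contributes a term $\prec1/N$, by (A2). For the other patterns define

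$$P_{ab}=\frac{1-\beta}p\sum_{\mu\le p}u_\mu^au_\mu^b,\qquad Y=P-I-(1+\omega)A .$$

Since $\beta^2p/N\le C$, it suffices to show $Y_{ab}\prec N^{-1/2}$. Apply (A8) with $X=u^bY_{ab}^{2k-1}$ and average over the patterns:

$$\nu\Big(Y_{ab}^{2k-1}\big(Y-\omega(1+\omega)A^2-\omega AY\big)_{ab}\Big)=\frac{2k-1}p\,\nu\Big(Y_{ab}^{2k-2}(P_{bb}+x_{ab}P_{ab})\Big).$$

Let $\mathsf y$ be the larger of the $L^{2k}(\nu)$ norms of $Y_{11}$ and $Y_{12}$. Hölder's inequality yields

$$\mathsf y^{2k}\le N^\varepsilon\big(\rho^2\mathsf y^{2k-1}+\rho\,\mathsf y^{2k}\big)+Cp^{-1}\mathsf y^{2k-2}(1+\mathsf y).$$

Hence $\mathsf y\le C_kN^{-1/2}$ for every $k$. ∎

### A.4 One spin

The next identity is a rigorous form of the equation of motion of the cubic replica action [8]. Its proof follows Talagrand's cavity method [9].

**Proposition 6.** *Let $cN^{1/3}\le\lambda\le CN^{1/2}$ and $Q=\lambda A$. Let $f=f(Q)$ have degree $d$, and put*

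$$M_d=1+\nu(|Q_{12}|^d),\qquad \gamma=\frac{\kappa_3+\kappa_2^2/N}{\lambda^3}.$$

*Then, with $\partial_{12}=\partial/\partial Q_{12}$,*

$$\nu(\partial_{12}f)=\frac{N\delta}{\lambda^2}\,\nu(fQ_{12})-\gamma\,\nu\big(f\,(Q^2)_{12}\big)+O\big(N^{-1/10+\varepsilon}M_d\big).\tag{A12}$$

*Proof.* Let $\sigma=s_N$ and $v_\mu=N^{-1/2}\sum_{i<N}\xi_i^\mu s_i$. Up to a term independent of the spins, the logarithm of the Gibbs weight is

$$\frac12\sum_\mu w_\mu v_\mu^2+\sigma h,\qquad h=N^{-1/2}\sum_\mu w_\mu v_\mu\xi_N^\mu .$$

The first term defines an admissible model of $N-1$ spins, with weights $w_\mu(N-1)/N$. Given its disorder, $h$ is a centred Gaussian field. Its covariance is exactly the matrix $S$ of that smaller model.

Write $A_{ab}=A^-_{ab}+\sigma_a\sigma_b/N$ for $a\ne b$, and $f^-=f(\lambda A^-)$. Lemma 5 holds in the smaller model with $A^-$ and the original $\kappa_j/N$. The changes of normalization are of relative size $O(1/N)$.

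Let $\nu_\theta$ be the average with $\sigma h$ replaced by $\sqrt\theta\,\sigma h$, so that $\nu_1=\nu$. Under $\nu_0$ the spins $\sigma_a$ are independent uniform signs. Integration by parts in $\xi_N^\mu$ gives

$$\frac{d^k}{d\theta^k}\nu_\theta(G)=\nu_\theta(G\Gamma^k),\qquad\Gamma=\frac12{\sum_{a,b}}'\sigma_a\sigma_b\,(S_{ab}-\bar SI_{ab}).$$

Subtracting $\bar S$ is allowed because $\sum'1=0$.

By Step 1 above, $S$ is bounded uniformly in the spins on an overwhelming event that does not involve the entries $\xi_N^\mu$. On that event, Gronwall's inequality shows that the averages $\nu_\theta$ of a nonnegative function are comparable for all $\theta\in[0,1]$. Thus the domination bounds of the smaller model hold under every $\nu_\theta$. In particular $\Gamma\prec\rho$, and the diagonal part $\Gamma_{\rm d}$ of $\Gamma$ satisfies $\Gamma_{\rm d}\prec N^{-1/2}$.

Let $\approx$ denote equality up to $O(N^\varepsilon\rho N^{-1/2}M_d)$. This error absorbs the factors $\rho^3$, $\rho\lambda/N$, $1/N$ and $\lambda^2/N^2$.

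By symmetry between sites, $\nu(fA_{12})=\nu(f\sigma_1\sigma_2)$. Expand $f$ around $\lambda A^-$, and replace $\nu$ by $\nu_0$ in the first-order terms. Only the pair $\{1,2\}$ survives the average over $\sigma$:

$$\nu(fA_{12})\approx\nu(f^-\sigma_1\sigma_2)+\frac\lambda N\nu_0(\partial_{12}f^-).$$

Next expand $\nu_\theta(f^-\sigma_1\sigma_2)$ to second order at $\theta=0$. The remainder contains $\Gamma^3\prec\rho^3$. Averaging over $\sigma$ and using Lemma 5,

$$\begin{aligned}\nu(f^-\sigma_1\sigma_2)&\approx\nu_0\Big(f^-\Big[S_{12}+S_{12}\Gamma_{\rm d}+{\sum_{l\ne1,2}}'S_{1l}S_{l2}\Big]\Big)\\&\approx\frac{\kappa_2}N\,\nu_0(f^-A^-_{12})+\Big(\frac{\kappa_3}N+\frac{\kappa_2^2}{N^2}\Big)\nu_0\big(f^-((A^-)^2)_{12}\big).\end{aligned}$$

If $G$ does not involve $\sigma$, then

$$\nu(G)-\nu_0(G)=\nu_0(G\Gamma_{\rm d})+O\big(N^\varepsilon\rho^2\nu(|G|)\big)=O\big(N^{\varepsilon-1/2}\nu(|G|)\big).$$

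Each remaining term contains an entry of $A^-$ or the factor $\lambda/N$. Within the same error, we may therefore replace $\nu_0$ by $\nu$, and then $A^-$ by $A$. This gives

$$\delta\,\nu(fA_{12})\approx\frac\lambda N\nu(\partial_{12}f)+\Big(\frac{\kappa_3}N+\frac{\kappa_2^2}{N^2}\Big)\nu\big(f(A^2)_{12}\big).$$

Multiply by $N/\lambda$. Since $N^{1/2}\rho/\lambda\le CN^{-1/10}$, we obtain (A12). ∎

### A.5 Adding patterns

We prove Theorem 1 for Gaussian patterns. The high-load limit of the Hopfield free energy is known to be that of the SK model [21]. Here we follow the overlaps along the entire path to that limit.

For real $\ell\ge p$, with fractional part $\{\ell\}$, define

$$R=\frac{\lfloor\ell\rfloor+\{\ell\}^{3/2}}{\ell^{3/2}},\qquad\lambda^3=N+N^{3/2}R,\qquad\kappa_2=N-\eta\lambda^2 .$$

Take $\lfloor\ell\rfloor$ patterns with $\omega_\mu=\sqrt{\kappa_2/\ell}$, and one extra pattern with $\omega_\mu=\sqrt{\{\ell\}\kappa_2/\ell}$. Then $\kappa_3=\kappa_2^{3/2}R$.

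At $\ell=p$ this is the model of Theorem 1, with $\lambda=\Lambda$. As $\ell\to\infty$ at fixed $N$, we have $\lambda\to N^{1/3}$. By the central limit theorem, the off-diagonal couplings converge to those of the SK model with $\beta_{\rm SK}^2=1-\eta N^{-1/3}$.

For $\ell\le N^7$ the model is admissible, with

$$\tau=1+O(N^{-1/3}),\qquad N\delta/\lambda^2=\eta,\qquad\gamma=1+O(N^{-1/3}).$$

The parameters are absolutely continuous in $\ell$. Let dots denote $\ell$-derivatives, and put $\phi(\ell)=\sqrt N\,\ell^{-3/2}$, so that $\int_p^\infty\phi\le C$. Since $|\dot R|\le C\ell^{-3/2}$,

$$|\dot\lambda/\lambda|\le C\phi,\qquad\dot\kappa_2=-2\eta\lambda\dot\lambda,\qquad\dot\kappa_3=3\lambda^2\dot\lambda\,\big(1+O(N^{-1/3})\big),$$

$$\sum_\mu|\dot\omega_\mu|\,\omega_\mu^3\le CN^2/\ell^2\le CN\phi .$$

Write $Q\cdot\nabla f=\sum_{a<b}Q_{ab}\partial_{ab}f$. Use (A1), then (A9) with $k=3$ and $\dot\omega=\dot w(1+\omega)^2$:

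$$\frac d{d\ell}\nu(f)=\frac{\dot\lambda}\lambda\nu(Q\cdot\nabla f)+\frac{\dot\kappa_2}4\nu(f\operatorname{tr}A^2)+\frac{\dot\kappa_3}6\nu(f\operatorname{tr}A^3)+O\big(N^{1+\varepsilon}\rho^4\phi M_d\big).\tag{A13}$$

Since $Q_{ab}\prec N^{1/15}$ and $N\rho^4=N^{-1/15}$, this becomes

$$\frac d{d\ell}\nu(f)=\frac{\dot\lambda}\lambda\,\nu\Big(Q\cdot\nabla f-\frac\eta2f\operatorname{tr}Q^2+\frac12f\operatorname{tr}Q^3\Big)+O\big(N^{-1/15+\varepsilon}\phi M_d\big).$$

The main term cancels. Apply (A12) to the pair $(a,b)$ and the function $fQ_{ab}$, and take $\frac12\sum'_{a\ne b}$. As $\sum'_{a\ne b}1=0$, the result is

$$\nu(Q\cdot\nabla f)=\frac\eta2\nu(f\operatorname{tr}Q^2)-\frac\gamma2\nu(f\operatorname{tr}Q^3)+O\big(N^{-1/10+\varepsilon}M_{d+1}\big).$$

Using $M_{d+1}\le N^{1/15+\varepsilon}M_d$ and renaming $\varepsilon$, we conclude that

$$\Big|\frac d{d\ell}\nu(f)\Big|\le N^{-1/30+\varepsilon}\phi(\ell)\,M_d,\qquad p\le\ell\le N^7.\tag{A14}$$

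For $\ell\ge N^7$, use (A13) with the crude remainder bound in (A9). For $d\le2$ the derivative is then $O(N^2\phi)$, and its integral over $[N^7,\infty)$ is $O(1/N)$.

Taking $f=Q_{12}^2$ in (A14), Gronwall's inequality bounds $M_2$ along the whole path by a constant times its SK value. Integrating (A14) for general $f$ proves Theorem 1 for Gaussian patterns.

### A.6 Binary patterns

The plain Lindeberg exchange leaves an error of order one. We remove it by a fourth-order cancellation. An analogous cancellation for independent couplings, due to Y.-T. Chen, is used in [12].

**Lemma 7.** *In an admissible model with $p\le CN$ and no extra pattern, every function $G$ of a fixed number of replicas satisfies*

$$|\nu^{\rm bin}(G)-\nu^{\rm Gau}(G)|\le N^\varepsilon\rho\,\nu^{\rm Gau}(|G|)+CN^{-1}\sup|G| .$$

*Proof.* Let $\nu^j$ be the average in which exactly the first $j$ patterns are binary. Regard $\langle G\rangle$ as a function of pattern $j+1$, and let $\partial_i$ be the derivative in its $i$-th entry.

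By (A1), every derivative of order $k$ is bounded by $C_kN^{-k/2}\sup|G|\,\langle(1+|u|)^k\rangle$. By (A2), the last factor has bounded moments, also when entries of the pattern are multiplied by numbers in $[0,1]$.

Exchange the entries one at a time, expanding to fifth order at $\xi_i=0$. Only the fourth moments differ, being 1 and 3. The $i$-th exchange therefore contributes

$$-\tfrac1{12}\,\mathbb E\,\partial_i^4\langle G\rangle\big|_{\xi_i=0}+O(N^{-3}\sup|G|).$$

In this expectation, restore $\xi_i$ to a Gaussian, at cost $O(N^{-3}\sup|G|)$. Then replace each binary entry of this pattern by a Gaussian, at cost $O(N^{-4}\sup|G|)$ per entry. Summing over $i$,

$$\nu^{j+1}(G)-\nu^j(G)=-\frac1{12}\sum_i\mathbb E\,\partial_i^4\langle G\rangle+O(N^{-2}\sup|G|),$$

where pattern $j+1$ is now Gaussian in the expectation.

Put $V_i=\sum'_as_i^au^a$. Since $\partial_iV_i=N^{-1/2}\sum'_a1=0$, we have $\partial_i^4\langle G\rangle=\beta^4N^{-2}\langle GV_i^4\rangle$.

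Apply (A8) twice to the four factors $u$. By Proposition 4, the terms containing $A$ are $O(N^\varepsilon\rho\,\nu^j(|G|))$. The other terms pair the replica labels. They sum to $3(1+\omega)^2\nu^j\big(G(\sum'1)^2\big)=0$. Therefore

$$|\nu^{j+1}(G)-\nu^j(G)|\le N^{\varepsilon-1}\rho\,\nu^j(|G|)+CN^{-2}\sup|G| .$$

Iterate this bound over $j$, first for $|G|$ and then for $G$. ∎

Now let $f$ have degree $d\le2$, and let $\lambda\le CN^{1/2}$. By Proposition 4 we may restrict $f(\lambda A)$ to the set where all $|A_{ab}|\le N^\varepsilon\rho$. There it is $O(N^{7/15+2\varepsilon})$. Lemma 7 gives

$$|\nu^{\rm bin}(f)-\nu^{\rm Gau}(f)|\le CN^{-1/4}M_d^{\rm Gau}.\tag{A15}$$

Together with A.5, this proves Theorem 1. ∎

## Appendix B: Binary Intrinsic Dimension

### B.1 The critical limit

We prove Theorem 2. Let $P_N$ be the Gibbs law of $Q_{12}=\Lambda x_{12}$. For functions $f_j$ of degree 0,

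$$\mathbb E\prod_{j\le m}\int f_j\,dP_N=\nu\Big(\prod_{j\le m}f_j(Q_{2j-1,2j})\Big).$$

By Theorem 1 and the Du–Huang theorem, these moments converge to those of $\mathfrak P$, and $\nu(Q_{12}^2)\to\mathbb EV$. The second statement gives tightness, so $P_N\to\mathfrak P$ in distribution. It also gives

$$\lim_{M\to\infty}\lim_{N\to\infty}\mathbb E\int(q^2-M)_+\,dP_N(q)=0 .$$

Hence $\langle Q_{12}^2\rangle\to V$ in law. Finally, $D_N=\sqrt N\Lambda\,\langle Q_{12}^2\rangle^{-1/2}$ and $V>0$ almost surely. ∎

### B.2 Bounds on the amplitude

We prove Theorem 3(a). By (A15), it suffices to treat Gaussian patterns. Take $\lambda=\Lambda$, so that $\gamma\to1$.

Put $\mathbf z=(\lambda/N)^{1/2}s$, so that $Q_{ab}=\mathbf z^a\cdot\mathbf z^b$ for $a\neq b$. Let $\mathcal C=\langle\mathbf z\mathbf z^{\mathsf T}\rangle$ and $t_k=\mathbb E\operatorname{tr}\mathcal C^k$. Thus $t_2=\nu(Q_{12}^2)$.

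Apply (A12) to the functions $Q_{12}$, $Q_{13}Q_{23}$ and $Q_{12}^3$. Since $M_3\le N^{1/15+\varepsilon}M_2$, the following equations hold up to errors $o(1+t_2)$:

$$\begin{aligned}1&=\eta t_2+2\gamma t_3,\\ \gamma\,\nu(Q_{13}^2Q_{23}^2)&=3\gamma t_4+\eta t_3,\\ 3t_2&=\eta\,\nu(Q_{12}^4)+2\gamma\,\nu(Q_{12}^3Q_{13}Q_{23}).\end{aligned}$$

Two positivity inequalities close this system. First, by Jensen's inequality,

$$\nu(Q_{13}^2Q_{23}^2)=\mathbb E\big\langle(\mathbf z^{\mathsf T}\mathcal C\mathbf z)^2\big\rangle\ge t_2^2 .$$

Second, let $(c_i,\mathbf v_i)$ be the eigenpairs of $\mathcal C$. For every $k\ge1$,

$$\begin{aligned}\langle Q_{12}^{2k-1}Q_{13}Q_{23}\rangle&=\sum_ic_i\big\|\langle(\mathbf v_i\cdot\mathbf z)\,\mathbf z^{\otimes(2k-1)}\rangle\big\|^2\\&\ge\sum_ic_i\langle(\mathbf v_i\cdot\mathbf z)^{2k}\rangle^2\ \ge\ \operatorname{tr}\mathcal C^{2k+1}.\end{aligned}\tag{B1}$$

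Since $\eta\ge0$, the first and third equations show that $t_3$ and $t_5$ are $O(1+t_2)$. So is $t_4\le\sqrt{t_3t_5}$. The second equation then gives $t_2^2=O(1+t_2)$. Hence $t_2,\dots,t_5$ are all bounded.

Any limit point satisfies

$$1=\eta t_2+2t_3,\qquad t_5\le\tfrac32t_2,\qquad t_2^2\le3\sqrt{t_3t_5}+\eta t_3 .$$

Hölder's inequality gives $2t_3\le2t_2^{2/3}t_5^{1/3}\le12^{1/3}t_2$. This proves the lower bound.

For the upper bounds put $\mathsf x=\eta t_2$. The first relation shows that $\mathsf x\le1$ and $t_3=(1-\mathsf x)/2$. Therefore

$$t_2^2\le(27t_2/4)^{1/2}\Big(1-\frac{\mathsf x}2\Big)+\frac{\mathsf x}{2t_2}.$$

If $t_2\ge1$, the right side is at most $(27t_2/4)^{1/2}$. In all cases, then, $t_2^3\le27/4$. ∎

### B.3 The paramagnetic phase

We prove Theorem 3(b). Start with Gaussian patterns and take $\lambda=\sqrt{N\delta}$. Then $N\delta/\lambda^2=1$ and $\gamma=O\big((N\delta^3)^{-1/2}\big)\to0$.

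Apply (A12) to $f=Q_{12}^{2k-1}$. The cubic term is nonnegative by (B1), so

$$\nu(Q_{12}^{2k})\le(2k-1)\,\nu(Q_{12}^{2k-2})+o(M_{2k}).$$

By induction, all moments of $Q_{12}$ are bounded. For every polynomial $f$, (A12) therefore reduces to

$$\nu(\partial_{12}f)=\nu(fQ_{12})+o(1).$$

This is the moment recursion of independent standard Gaussians, so the variables $Q_{ab}$, $a<b$, converge jointly to such a family.

By (A15), the limits of the averages of functions of degree at most 2 are the same for binary patterns. The argument of B.1 now shows that the Gibbs law of $Q_{12}$ converges in probability to the standard Gaussian, and that $\langle Q_{12}^2\rangle\to1$ in probability. Since $D_N=N\sqrt\delta\,\langle Q_{12}^2\rangle^{-1/2}$, the proof is complete. ∎
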